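\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\pt{\partial_t}
\def\calL{\mathcal{L}}
\def\calT{\mathcal{T}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strange attractors under conservation of mass]{Exact triple zero eigenvalues and strange attractors in a two-species mass-conserving reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a reaction-diffusion system for two species that only convert into each other can have strange attractors.
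The system has constant coefficients and mass-action kinetics, and it is posed on an interval with the Neumann boundary condition.
For every sufficiently small ratio of the diffusion coefficients, we obtain Shilnikov homoclinic orbits, horseshoes and strange attractors consisting of single spikes.
The proof rests on an exact resolvent formula, which makes the limiting characteristic equation of a spike elementary.
We find in closed form the rate constants for which this equation has a triple zero root and no unstable root.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the reaction-diffusion system
\begin{equation}\label{RD}
\begin{cases}
\pt u=\e^2u_{xx}+F(u,v) & \textrm{for}\ 0<x<1,\ t>0,\\
\pt v=v_{xx}-F(u,v) & \textrm{for}\ 0<x<1,\ t>0,\\
u_x=v_x=0 & \textrm{for}\ x=0,1,\ t>0,
\end{cases}
\end{equation}
where
\begin{equation}\label{F}
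F(u,v):=k_1u^3v-k_2uv^2-k_3u
\end{equation}
and $\e,k_1,k_2,k_3$ are positive constants.
This is the law of mass action for the reactions
\[
3\mathsf U+\mathsf V\to4\mathsf U,\qquad
\mathsf U+2\mathsf V\to3\mathsf V,\qquad
\mathsf U\to\mathsf V.
\]
The total mass is conserved, and we fix it by
\begin{equation}\label{mass}
\int_0^1(u+v)\,dx=1.
\end{equation}
\begin{remark}
Any interval, any diffusion coefficients $d_1,d_2$ and any positive mass can be brought to this form by a change of units. Then $\e^2=d_1/d_2$.
\end{remark}

Systems of the form \eqref{RD}, with various choices of $F$, are the simplest models of cell polarization.
There $u$ and $v$ describe the membrane-bound and the cytosolic form of one protein \cite{IOM07,MJE08,BHF20}.
Their solutions are usually seen to coarsen and come to rest, and for certain kinetics a Lyapunov functional is known \cite{MO10,JM13}.
Indeed, these systems leave little room for recurrent motion.
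Without diffusion each point moves along a line $u+v=\mathrm{const}$, so the kinetics cannot even oscillate.
With equal diffusion coefficients $u+v$ solves the heat equation, and on compact invariant sets the system reduces to a scalar gradient equation.

On the other hand, Hopf bifurcations are compatible with conservation of mass \cite{O13}, and routes to chaos in a two-species mass-conserving model have recently been studied in the physics literature \cite{NT26}.
As far as we know, chaotic dynamics has not been proved for any system of the form \eqref{RD}.
We show that such a system can be chaotic, and that the chaos can be attracting.
The number of species is optimal, since a single conserved species obeys the heat equation.

Proofs of temporal chaos in related equations use features that \eqref{RD} lacks.
There are space-dependent sources in \cite{Va18}, a complex diffusion coefficient in \cite{TZ10}, and four components in \cite{CHR24}.
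The last paper, which obtains chaotic motion of a single front from a nilpotent singularity, is the closest to ours in method.
For a single pulse in a two-component system, chaotic oscillations were observed numerically in \cite{VD13}.

Our main tool comes from Ei, Miyamoto and Mori \cite{EMM25}.
For a shadow system with a cubic nonlinearity, they used the fact that the constant function and the square of the stationary solution span an invariant subspace of the linearized scalar operator.
Hence the resolvent applied to $1$ is explicit, and Hopf bifurcation points can be computed exactly.
A related identity underlies the explicitly solvable nonlocal eigenvalue problems of \cite{NW13}.
The system \eqref{RD} is not a shadow system, but the constant function is again the relevant one, because it measures the mass.
We use the exact resolvent to place three eigenvalues at the origin and all others in the left half-plane.
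\bigskip

We now state the results.
Let $X$ be the affine space of pairs $(u,v)\in H^1(0,1)^2$ satisfying \eqref{mass}.
Then \eqref{RD} generates a local semiflow on $X$, which depends on $k:=(k_1,k_2,k_3)$.
The linearization at a stationary solution is denoted by $\calL$.
It acts on perturbations of zero mass and has compact resolvent.
Let
\[
b_*:=\frac{5+\sqrt{115}}{6}=2.62\ldots,
\]
which is the positive root of $6b^2-10b-15=0$.

\begin{theorem}\label{T1}
There is $\e_0>0$ such that, for $0<\e<\e_0$, there are rate constants $k^\e\in(0,\infty)^3$ and a positive stationary solution $(u^\e,v^\e)\in X$ of \eqref{RD}--\eqref{F} with $k=k^\e$ for which the following hold:\\
(i) Zero is an eigenvalue of $\calL$ with geometric multiplicity one and algebraic multiplicity three. All other eigenvalues have negative real parts.\\
(ii) As $\e\to0$,
\[
k_1^\e=\frac{27\pi^2}{8}\e^2(1+o(1)),\qquad
k_2^\e=\frac94b_*^2+o(1),\qquad
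k_3^\e=b_*-\frac{b_*^2}{4}+o(1),
\]
and, uniformly in $x$,
\[
\e u^\e(x)=\frac{4\sqrt{b_*}}{3\pi}\sech\frac{\sqrt{b_*}\,x}{\e}+o(1),\qquad
v^\e(x)=\frac13+o(1).
\]
\end{theorem}

The second theorem uses three standard notions.
A {\it Shilnikov orbit} is a homoclinic orbit to a hyperbolic equilibrium that has one unstable eigenvalue $\lambda_u$ and leading stable eigenvalues $-\rho\pm i\omega$, where $\omega>0$ and $0<\rho<\lambda_u$.
A {\it horseshoe} is a compact hyperbolic invariant set on which a return map is conjugate to the full shift on two symbols.
A {\it strange attractor} is a compact invariant set that attracts all solutions from a nonempty open subset of the phase space and contains a dense orbit with a positive Lyapunov exponent.

\begin{theorem}\label{T2}
Let $0<\e<\e_0$. Let $\calU\subset X$ and $\calV\subset(0,\infty)^3$ be arbitrary neighborhoods of $(u^\e,v^\e)$ and $k^\e$. Then the following hold for \eqref{RD}--\eqref{F}:\\
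(i) For some $k\in\calV$ there is a Shilnikov orbit in $\calU$.\\
(ii) For all $k$ in a nonempty open subset of $\calV$ there is a horseshoe in $\calU$. In particular, the topological entropy is positive.\\
(iii) The set of $k\in\calV$ for which there is a strange attractor in $\calU$ has positive outer Lebesgue measure in $\R^3$.
\end{theorem}

Taking $\calU$ small, we see that every solution on these sets is positive and keeps the shape of one sharp spike for all time.
The attractors in (iii) attract an open subset of $X$, with no restriction on symmetry or shape.

That a triple zero eigenvalue leads to chaos was predicted in \cite{ACST85} and proved for generic smooth unfoldings in \cite{IR05,BIR11}.
Our contribution is to exhibit such an eigenvalue in \eqref{RD}, with a stable remaining spectrum and a generic unfolding by the three rate constants.
The proof uses no computer assistance.

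The paper is arranged as follows.
Section~2 contains the resolvent formula and estimates of Green operators.
In Section~3 we study the limiting characteristic equation, and in Section~4 we pass to small $\e>0$.
The theorems are proved in Section~5, and Section~6 contains concluding remarks.
The Appendix treats the third-order ordinary differential equation to which \eqref{RD} is reduced.

\section{Preliminaries}

We introduce variables adapted to a spike at $x=0$:
\[
y:=\frac x\e,\qquad R:=\frac1\e,\qquad w:=\e u,\qquad \alpha:=\frac{k_1}{\e^2}.
\]
With $f(w,v):=\alpha w^3v-k_2wv^2-k_3w$, the problem becomes
\begin{equation}\label{scaled}
\begin{gathered}
\pt w=w_{yy}+f(w,v),\qquad \pt v=v_{xx}-\e^{-1}f(w,v),\\
\int_0^Rw\,dy+\int_0^1v\,dx=1.
\end{gathered}
\end{equation}
A stationary solution satisfies $(v+\e w)_{xx}=0$, so that $v=\xi-\e w$ with a constant $\xi$.
We take $q:=(\xi,k_2,k_3)$ as the independent parameter and regard $\alpha$ as an unknown.
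Put
\[
K:=\frac{1-\xi}{2\xi},\qquad h:=k_2\xi^2,\qquad b:=k_3+h.
\]
The triple $(K,h,b)$ is another system of coordinates for $q$.
We work near the point $q_*$ given by
\begin{equation}\label{qstar}
K=1,\qquad h=b_*^2/4,\qquad b=b_*,
\end{equation}
that is, $q_*=(1/3,\,9b_*^2/4,\,b_*-b_*^2/4)$.
Note that all components of $q_*$ are positive and that $\sqrt{b_*}>3/2$.

The stationary problem reads
\begin{equation}\label{SP}
\begin{cases}
w''-bw+N_\e(w)=0\ \ \textrm{on}\ (0,R),\qquad w'(0)=w'(R)=0,\\
\xi+(1-\e^2)\int_0^Rw\,dy=1,
\end{cases}
\end{equation}
where
\[
N_\e(w):=f(w,\xi-\e w)+bw=\alpha\xi w^3+\e(2k_2\xi w^2-\alpha w^4)-\e^2k_2w^3.
\]
For $\e=0$ and $R=\infty$ it has the exact solution
\begin{equation}\label{w0}
w_0=\frac2\pi(1-\xi)\sqrt b\,S,\qquad
\alpha_0=\frac{\pi^2}{2\xi(1-\xi)^2},\qquad
S(y):=\sech(\sqrt b\,y).
\end{equation}
Here $\alpha_0\xi w_0^2=2bS^2$, and the linearized operator is
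\[
L:=\partial_{yy}-b+6bS^2\quad\textrm{on}\ (0,\infty)
\]
with the Neumann condition at $y=0$.

Part (ii) of the next proposition is the counterpart of the resolvent formula of \cite{EMM25}.

\begin{proposition}\label{P1}
(i) The only point of the spectrum of $L$ in $\{\re\lambda\ge0\}$ is the simple eigenvalue $3b$, with eigenfunction $S^2$.\\
(ii) The function $\Phi_\lambda:=\lambda-3b+6bS^2$ satisfies
\[
(\lambda-L)\Phi_\lambda=(\lambda-3b)(\lambda+b).
\]
\end{proposition}
\begin{proof}
We have $L[1]=-b+6bS^2$ and $L[S^2]=3bS^2$, which give (ii).
On the whole line the essential spectrum is $(-\infty,-b]$ and $S^2$ is the first eigenfunction.
The odd function $S'$ has one zero, so it is the second eigenfunction, and its eigenvalue is $0$.
This proves (i).
\end{proof}

For $a\ge0$ let $Z_a$ be the space of complex functions on $(0,\infty)$ with finite norm $\|e^{ay}\phi\|_{L^\infty}$.
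Functions on $(0,R)$ are extended by zero.
Let $G_\e(\mu)$ be the inverse of $\mu^2-\partial_{yy}$ on $(0,R)$ with the Neumann condition.
Its kernel is
\[
\frac{\cosh(\mu y_<)\cosh(\mu(R-y_>))}{\mu\sinh(\mu R)}\qquad\textrm{for}\ y,y'<R,
\]
and zero otherwise. Here $y_<$ and $y_>$ are the smaller and the larger of $y,y'$.
The kernel of $G_0(\mu)$ is $\mu^{-1}\cosh(\mu y_<)e^{-\mu y_>}$.

\begin{proposition}\label{P2}
Let $0\le\e\le1$, $\re\mu>3/2$ and $0\le a\le3/2$.\\
(i) The norm of $G_\e(\mu)$ on $Z_a$ is at most $C|\mu|^{-1}(\re\mu-a)^{-1}$.\\
(ii) If $a'>a$, then $G_0(\mu):Z_{a'}\to Z_a$ is compact, and $G_\e(\mu)\to G_0(\mu)$ in the norm of operators from $Z_{a'}$ to $Z_a$ as $\e\to0$, locally uniformly in $\mu$.
\end{proposition}
\begin{proof}
All the kernels are bounded by $C|\mu|^{-1}e^{-\re\mu\,|y-y'|}$, which gives (i).
After multiplication by $e^{ay-a'y'}$ they are bounded by
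\[
C e^{-(\re\mu-a)|y-y'|}e^{-(a'-a)y'}.
\]
Hence the region $y+y'>M$ contributes $o(1)$ to the operator norm as $M\to\infty$, uniformly in $\e$.
On the remaining bounded region the kernels are continuous and converge uniformly.
This proves (ii).
\end{proof}

\section{Critical eigenvalues of the limit problem}

Let
\begin{equation}\label{T}
T(\lambda):=\frac{\tanh\sqrt\lambda}{\sqrt\lambda}=\sum_{j=0}^\infty\frac{2}{\lambda+t_j},\qquad t_j:=\Bigl(j+\frac12\Bigr)^2\pi^2.
\end{equation}
The series shows that $T(\lambda)\ne0$ for $\re\lambda>-t_0$.
We shall see in Section~4 that, as $\e\to0$, the eigenvalue problem for $\calL$ tends to
\begin{equation}\label{NLEP}
\lambda\phi=L\phi-\frac{W}{T(\lambda)}\int_0^\infty\phi\,dy,\qquad \phi'(0)=0,
\end{equation}
where
\[
W:=f_v(w_0,\xi)=\frac2\xi\,w_0\,(bS^2-h).
\]
Its eigenvalues are governed by the elementary function
\begin{equation}\label{g}
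g(\lambda,q):=(3b-\lambda)(b+\lambda)T(\lambda)-K\{3b^2+(2b-4h)\lambda\}.
\end{equation}

\begin{lemma}\label{L1}
(i) If $\re\lambda\ge0$ and \eqref{NLEP} has a nonzero solution in $Z_1$, then $g(\lambda,q)=0$.\\
(ii) For $\lambda$ near $0$,
\[
E_0(\lambda,q):=1+\frac1{T(\lambda)}\int_0^\infty(\lambda-L)^{-1}W\,dy
=\frac{g(\lambda,q)}{(3b-\lambda)(b+\lambda)T(\lambda)}.
\]
\end{lemma}
\begin{proof}
The integrals of $w_0$, $w_0S^2$ and $w_0S^4$ are $1-\xi$, $(1-\xi)/2$ and $3(1-\xi)/8$, respectively. Hence
\[
\int_0^\infty W\,dy=K(2b-4h),\qquad
\int_0^\infty WS^2\,dy=K\Bigl(\frac32b-2h\Bigr),
\]
and therefore
\begin{equation}\label{WPhi}
\int_0^\infty W\Phi_\lambda\,dy=K\{3b^2+(2b-4h)\lambda\}.
\end{equation}
By Proposition~\ref{P1}~(ii) and integration by parts,
\begin{equation}\label{dual}
\int_0^\infty\Phi_\lambda\,(\lambda-L)\phi\,dy=(\lambda-3b)(\lambda+b)\int_0^\infty\phi\,dy
\end{equation}
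for exponentially decaying $\phi$ with $\phi'(0)=0$.
Taking $\phi=(\lambda-L)^{-1}W$, we obtain (ii).

If $\phi$ solves \eqref{NLEP}, then \eqref{WPhi} and \eqref{dual} give $g(\lambda,q)\int\phi\,dy=0$.
Suppose that $\int\phi\,dy=0$. Then $L\phi=\lambda\phi$, so $\phi$ is a multiple of $S^2$ by Proposition~\ref{P1}~(i).
Since its integral vanishes, $\phi=0$. This proves (i).
\end{proof}

\begin{lemma}\label{L2}
Write $g(\lambda,q)=g_0(q)+g_1(q)\lambda+g_2(q)\lambda^2+O(\lambda^3)$.\\
(i) At $q=q_*$ we have $g_0=g_1=g_2=0$. The Jacobian of $q\mapsto(g_0,g_1,g_2)$ is invertible there, and $\partial_\xi g_0\ne0$.\\
(ii) The zero of $g(\,\cdot\,,q_*)$ at the origin has order exactly three, and there is no other zero with $\re\lambda\ge0$.
\end{lemma}
\begin{proof}
(i) Since $T(\lambda)=1-\lambda/3+2\lambda^2/15+O(\lambda^3)$, we have
\[
g_0=3b^2(1-K),\quad
g_1=2b-b^2-K(2b-4h),\quad
g_2=\frac25b^2-\frac23b-1.
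\]
These vanish at \eqref{qstar}.
At this point the Jacobian with respect to $(K,h,b)$ is triangular, with the nonzero diagonal entries $-3b_*^2$, $4$ and $4b_*/5-2/3$.
Moreover, $\partial_\xi g_0=-3b_*^2\,\partial_\xi K\neq0$.

(ii) By (i) the function $(\lambda+t_0)g(\lambda,q_*)/\lambda^3$ is meromorphic, and its only poles are simple ones at $-t_j$, $j\ge1$.
It is $O(1/n)$ on the circles $|\lambda|=\pi^2n^2$, on which $\tanh\sqrt\lambda$ is uniformly bounded.
By Cauchy's formula it is the sum of its principal parts, which we read off from \eqref{T}:
\begin{equation}\label{factor}
\frac{(\lambda+t_0)\,g(\lambda,q_*)}{\lambda^3}
=-\sum_{j=1}^\infty\frac{2(t_j-t_0)(t_j+3b_*)(t_j-b_*)}{t_j^3\,(\lambda+t_j)}.
\end{equation}
All the numerators are positive, because $t_1=9\pi^2/4>b_*$.
Thus the right hand side has negative real part for $\re\lambda\ge0$, and (ii) follows.
\end{proof}

\section{Spikes and eigenvalues for small $\e$}

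In this section $Q$ is a small complex neighborhood of $q_*$, independent of $\e$, which we shrink when necessary.
Uniform convergence of holomorphic functions on $Q$ implies convergence of their derivatives on a smaller neighborhood.

\begin{lemma}\label{L3}
For small $\e>0$, the problem \eqref{SP} has a solution $(w_\e(q),\alpha_\e(q))\in Z_{3/2}\times\C$ that is holomorphic in $q\in Q$ and converges uniformly to $(w_0,\alpha_0)$ as $\e\to0$.
The linearization of \eqref{SP} with respect to $(w,\alpha)$ is invertible at this solution.
For real $q$, the functions $w_\e$ and $v_\e:=\xi-\e w_\e$ are positive on $[0,R]$.
\end{lemma}
\begin{proof}
We write \eqref{SP} as
\[
w-G_\e(\sqrt b)N_\e(w)=0,\qquad \xi+(1-\e^2)\int_0^\infty w\,dy-1=0.
\]
The polynomial $N_\e$ has no constant or linear term, so it maps $Z_{3/2}$ into $Z_3$.
By Proposition~\ref{P2} the left hand sides are holomorphic in $(w,\alpha,q)$ and converge, uniformly on bounded sets, to those with $\e=0$.

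For $\e=0$ and $q=q_*$, the derivative with respect to $(w,\alpha)$ at $(w_0,\alpha_0)$ is Fredholm of index zero.
An element $(\phi,\beta)$ of its kernel satisfies
\[
L\phi+\beta\xi w_0^3=0,\qquad \int_0^\infty\phi\,dy=0.
\]
Since $Lw_0=2\alpha_0\xi w_0^3$ and $L$ is injective, $\phi=-\beta w_0/(2\alpha_0)$.
Hence $\beta=0$ and $\phi=0$.
The implicit function theorem now gives the solution, its convergence and the invertibility.

For real $q$ the solution is real by uniqueness, and clearly $v_\e>0$.
Fix a large $y_0$.
On $[0,y_0]$ we have $w_\e>0$ for small $\e$, by convergence.
On $[y_0,R]$ the function $w_\e$ is small, so that $w_\e''=c(y)w_\e$ with $c>0$.
Since $w_\e(y_0)>0$ and $w_\e'(R)=0$, the maximum principle gives $w_\e>0$ there.
\end{proof}

\begin{lemma}\label{L4}
There is $r>0$ such that the following hold for small $\e>0$ and real $q\in Q$, where $\calL$ is the linearization at $(w_\e(q),v_\e(q))$:\\
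(i) The eigenvalues of $\calL$ in $\{|\lambda|<r\}$, counted with algebraic multiplicity, are the roots of a real polynomial
\[
\lambda^3+a_2^\e(q)\lambda^2+a_1^\e(q)\lambda+a_0^\e(q).
\]
The map $a^\e:=(a_0^\e,a_1^\e,a_2^\e)$ is analytic and converges in $C^1$ to a map $a^0$.
We have $a^0(q_*)=0$, the Jacobian $Da^0(q_*)$ is invertible, and $\partial_\xi a_0^0(q_*)\neq0$.\\
(ii) There is no eigenvalue with $\re\lambda\ge0$ and $|\lambda|\ge r$.
\end{lemma}
\begin{proof}
Let $(\phi,\psi)$ be a perturbation of $(w,v)$, and put $\chi:=\psi+\e\phi$.
Let
\[
V_\e:=N_\e'(w_\e),\qquad W_\e:=f_v(w_\e,v_\e).
\]
By Lemma~\ref{L3}, $V_\e\to6bS^2$ and $W_\e\to W$ in $Z_{3/2}$.
We add $\e^{-1}$ times the first linearized equation of \eqref{scaled} to the second.
The eigenvalue problem then becomes
\begin{align}
&(\lambda+b)\phi-\phi_{yy}=V_\e\phi+W_\e\chi,\label{E1}\\
&\chi_{xx}-\lambda\chi=\lambda(1-\e^2)\e^{-1}\phi,\qquad
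\int_0^1\chi\,dx=-(1-\e^2)\int_0^R\phi\,dy,\label{E2}
\end{align}
with Neumann conditions. The last equation says that the perturbation has zero mass.

For $\re\lambda>-\pi^2$, including $\lambda=0$, the problem \eqref{E2} has the unique solution
\begin{gather*}
\chi(x)=-(1-\e^2)\int_0^R\Gamma_\lambda(x,\e y')\phi(y')\,dy',\\
\Gamma_\lambda(x,x'):=\frac{\sqrt\lambda\,\cosh(\sqrt\lambda\,x_<)\cosh(\sqrt\lambda\,(1-x_>))}{\sinh\sqrt\lambda}.
\end{gather*}
The kernel is holomorphic in $\lambda$, and $\Gamma_\lambda(0,0)=1/T(\lambda)$.
Thus \eqref{E1}--\eqref{E2} is equivalent to $\phi=\calT_\e(\lambda)\phi$ in $Z_1$, where
\[
\calT_\e(\lambda)\phi:=G_\e(\sqrt{\lambda+b})
\Bigl[V_\e\phi-(1-\e^2)W_\e\int_0^R\Gamma_\lambda(\e\,\cdot\,,\e y')\phi(y')\,dy'\Bigr].
\]
We consider $\lambda$ with $\re\lambda\ge-r$, where $r$ is so small that $\re\sqrt{\lambda+b}>3/2$.
For bounded $\lambda$,
\[
|\Gamma_\lambda(\e y,\e y')-\Gamma_\lambda(0,0)|\le C\e(y+y').
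\]
Hence the operator in brackets converges in norm as an operator from $Z_1$ to $Z_{5/4}$.
By Proposition~\ref{P2}~(ii), $\calT_\e(\lambda)$ converges in norm on $Z_1$, locally uniformly in $(\lambda,q)$, to the compact operator
\[
\calT_0(\lambda)\phi:=G_0(\sqrt{\lambda+b})\Bigl[6bS^2\phi-\frac{W}{T(\lambda)}\int_0^\infty\phi\,dy\Bigr].
\]
The fixed points of $\calT_0(\lambda)$ are the solutions of \eqref{NLEP}.

(i) We split off a rank one operator by setting
\[
\calS_\e(\lambda)\phi:=\calT_\e(\lambda)\phi+\frac{G_\e(\sqrt{\lambda+b})W_\e}{T(\lambda)}\int_0^\infty\phi\,dy.
\]
The limit of $\calS_\e(\lambda)$ is $\phi\mapsto G_0(\sqrt{\lambda+b})[6bS^2\phi]$.
By Proposition~\ref{P1}~(i), $I-\calS_\e(\lambda)$ is invertible for $|\lambda|\le r$ if $r$ and $\e$ are small.
Therefore the eigenvalues in this disk are the zeros of
\[
E_\e(\lambda,q):=1+\frac1{T(\lambda)}\int_0^\infty(I-\calS_\e(\lambda))^{-1}G_\e(\sqrt{\lambda+b})W_\e\,dy.
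\]
Each step above either multiplies by, or eliminates, a block that is invertible and holomorphic in $\lambda$.
Such steps preserve multiplicities \cite{GS71}, so the algebraic multiplicity of an eigenvalue is the order of the zero of $E_\e$.

The function $E_\e$ is holomorphic in $(\lambda,q)$ and converges uniformly to the function $E_0$ of Lemma~\ref{L1}.
By Lemma~\ref{L2}~(ii) and Rouch\'e's theorem, we can choose $r$ and then $Q$ so that $E_\e(\,\cdot\,,q)$ has exactly three zeros in the disk and none on its boundary, for all small $\e\ge0$.
Their power sums are contour integrals of $\lambda^j\partial_\lambda E_\e/E_\e$.
Hence $a^\e$ is holomorphic and converges uniformly to $a^0$.

Finally, $g$ is the product of the cubic with coefficients $a^0$ and a nonvanishing holomorphic function.
Thus $(g_0,g_1,g_2)$ is obtained from $(a^0_0,a^0_1,a^0_2)$ by an invertible lower triangular matrix.
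The remaining assertions follow from Lemma~\ref{L2}~(i).

(ii) For large $\lambda$ with $\re\lambda\ge0$ we have $|\Gamma_\lambda|\le C|\lambda|^{1/2}$, and $\|G_\e(\sqrt{\lambda+b})\|\le C/|\lambda|$ by Proposition~\ref{P2}~(i).
Hence $\|\calT_\e(\lambda)\|<1$ for $|\lambda|\ge\Lambda$, with $\Lambda$ independent of $\e$.
On the compact set $\{\re\lambda\ge0,\ r\le|\lambda|\le\Lambda\}$, the operator $I-\calT_0(\lambda)$ is invertible at $q=q_*$, by Lemmas~\ref{L1}~(i) and \ref{L2}~(ii).
By norm convergence, $I-\calT_\e(\lambda)$ is invertible there for small $\e$ and $q$ near $q_*$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We reduce \eqref{RD} to a small perturbation of the equation
\begin{equation}\label{ODE}
Z'''+\nu Z''+\gamma Z'+\frac12Z^2=2(\gamma+4)^2,
\end{equation}
which we regard as a family of vector fields on $\R^3$ with parameters $(\gamma,\nu)$.
The next theorem is a form of the results of \cite{IR05,BIR11} that needs only finite smoothness, as is necessary on a center manifold.
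It is proved in the Appendix.

\begin{theorem}\label{T3}
There are closed balls $B\subset\R^3$ and $\Pi\subset(0,\infty)\times\R$, and a nonempty open set $\Pi_0\subset\Pi$, with the following property.
Every family of vector fields that is sufficiently close to \eqref{ODE} in $C^4(B\times\Pi)$ has in $B$\\
(i) a Shilnikov orbit for some $(\gamma,\nu)\in\Pi$,\\
(ii) a horseshoe for all $(\gamma,\nu)\in\Pi_0$,\\
(iii) a strange attractor for $(\gamma,\nu)$ in a subset of $\Pi$ of positive outer measure.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L4}~(i) and the inverse function theorem, for small $\e$ there is a real $q_\e$ such that $q_\e\to q_*$ and
\begin{equation}\label{generic}
a^\e(q_\e)=0,\qquad \det Da^\e(q_\e)\neq0,\qquad \partial_\xi a_0^\e(q_\e)\ne0.
\end{equation}
Put $k(q):=(\e^2\alpha_\e(q),k_2,k_3)$ and $k^\e:=k(q_\e)$.
Let $(u^\e,v^\e)$ be the stationary solution of Lemma~\ref{L3} at $q=q_\e$, written in the original variables.
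Assertion (ii) follows from \eqref{qstar} and \eqref{w0}.
By Lemma~\ref{L4}, zero has algebraic multiplicity three and all other eigenvalues have negative real parts.

Let $(\phi,\psi)\ne0$ belong to the kernel of $\calL$.
By \eqref{E2}, $\chi$ is a constant.
The equations \eqref{E1}--\eqref{E2} then say that $(\phi,\chi,0)$ solves the linearization of \eqref{SP} with respect to $(w,\xi,\alpha)$.
The invertibility in Lemma~\ref{L3} gives $(\phi,0)=\chi\,(\partial_\xi w_\e,\partial_\xi\alpha_\e)$.
Hence $\chi\neq0$, and at $q=q_\e$,
\begin{equation}\label{fold}
\partial_\xi k=0,\qquad
\ker\calL=\operatorname{span}\{\partial_\xi(w_\e,v_\e)\}\neq\{0\}.
\end{equation}
In particular, the geometric multiplicity is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We fix $\e$.
The system is semilinear and parabolic, and its nonlinearity is a polynomial in $(u,v,k)$.
By Theorem~\ref{T1} and the center manifold theorem \cite[Chapter~6]{H81}, for $k$ near $k^\e$ there is a three-dimensional locally invariant manifold $M_k\subset X$ near $(u^\e,v^\e)$.
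It is of class $C^m$, jointly in $k$, for any fixed $m$, and we take $m$ large.
It contains all nearby equilibria.
Moreover, a neighborhood of $(u^\e,v^\e)$ is continuously foliated by fibers over $M_k$ that are contracted exponentially \cite{CLL91}.
Consequently, Shilnikov orbits, horseshoes and strange attractors of the flow on $M_k$ are also such for the semiflow on $X$.
In particular, the fibers over an open subset of the basin in $M_k$ fill an open subset of the basin in $X$.

As in \cite{CHR24}, we read off the reduced equation from the stationary solutions and their eigenvalues.
Let $z$ be a continuous linear functional of $(u-u^\e,v-v^\e)$ that does not vanish on $\ker\calL$.
The critical part of $\calL$ is a single Jordan block, so $(z,\dot z,\ddot z)$ are local coordinates on $M_k$.
The flow on $M_k$ takes the form
\[
\dddot z=P(z,\dot z,\ddot z,k).
\]
Subscripts $1,2,3$ on $P$ denote derivatives in the first three arguments.
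Let $z(q)$ be the coordinate of the stationary solution of Lemma~\ref{L3}.
At the point $(z(q),0,0,k(q))$ we have
\begin{equation}\label{P}
P=0,\qquad (P_1,P_2,P_3)=-a^\e(q).
\end{equation}

By \eqref{fold}, $\partial_\xi k=0$ and $\partial_\xi z\neq0$ at $q_\e$.
Differentiating $P_1=-a_0^\e$ once and $P=0$ twice with respect to $\xi$, we obtain at $q_\e$
\[
P_{11}\,\partial_\xi z=-\partial_\xi a_0^\e\neq0,\qquad
P_{11}(\partial_\xi z)^2+(\partial_{k_1}P)\,\partial_\xi^2k_1=0.
\]
Thus $P_{11}\ne0$ and $\partial_{k_1}P\neq0$.

Define $z_c(k)$ by $P_1(z_c(k),0,0,k)=0$, and put
\[
\beta(k):=-P_{11},\qquad p(k):=(\beta P,\,-P_2,\,-P_3),
\]
where $P$ and its derivatives are evaluated at $(z_c(k),0,0,k)$.
Then $p(k^\e)=0$, and the first component of $p$ has a nonzero derivative with respect to $k_1$.
If $a_0^\e(q)=0$, then $z(q)=z_c(k(q))$, and \eqref{P} gives
\[
p(k(q))=(0,a_1^\e(q),a_2^\e(q)).
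\]
By \eqref{generic}, the range of $Dp(k^\e)$ therefore contains $\{0\}\times\R^2$.
Hence $p$ is a local diffeomorphism.

For small $\delta>0$ and $(\gamma,\nu)\in\Pi$, we determine $k$ and a new unknown $Z$ by
\[
p(k)=\bigl(2(\gamma+4)^2\delta^6,\ \gamma\delta^2,\ \nu\delta\bigr),\qquad
z(t)=z_c(k)+\frac{\delta^3}{\beta(k)}Z(\delta t).
\]
The quantities $z-z_c$, $\dot z$ and $\ddot z$ are of order $\delta^3$, $\delta^4$ and $\delta^5$.
In the Taylor expansion of $P$ at $(z_c,0,0)$, all nonlinear terms other than $-\beta(z-z_c)^2/2$ are thus $O(\delta^7)$.
After multiplication by $\beta\delta^{-6}$ we obtain \eqref{ODE}, with an error that is $O(\delta)$ in $C^4(B\times\Pi)$.

Theorem~\ref{T3} applies for every small $\delta>0$.
The resulting parameters lie in $\calV$, and the invariant sets lie in $\calU$.
The map $(\delta,\gamma,\nu)\mapsto k$ is a local diffeomorphism for $\delta>0$, because $(\gamma+4)^2/\gamma^3$ has a nonzero derivative for $\gamma>0$.
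This proves (i) and (ii).
Assertion (iii) follows from Fubini's theorem: almost every slice $\delta=\mathrm{const}$ of a null set would be null.
\end{proof}

\section{Concluding remarks}

The conclusions of Theorem~\ref{T2} survive small polynomial perturbations of $F$, for instance the addition of slow reverse reactions.
To see this, fix $\e$, $\calU$ and $\calV$, and treat the new coefficients as further parameters of the center manifold.
For $\delta$ in a small compact interval, the rescaled family then remains close to \eqref{ODE}.

Two questions are not decided here.
First, our attractors lie in a small neighborhood of a stationary spike, and we do not know how large they become away from $k^\e$.
Second, the triple root requires $\int W\,dy=2b_*-b_*^2<0$, so our mechanism uses the fact that $F_v$ is negative on part of the spike.
It would be interesting to know whether chaos is possible when $F_v>0$ everywhere, as in many models of cell polarization.

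\appendix
\section{The third-order equation}

Here we prove Theorem~\ref{T3}. The notation is independent of Sections~2--4.

\subsection{Known results}
The equation \eqref{ODE} has the equilibria $O_\pm$ given by $Z=\pm2(\gamma+4)$.
For $\nu=0$, the eigenvalues at $O_-$ are $2$ and $-1\pm i\sqrt{\gamma+3}$, and those at $O_+$ are their negatives.
Let $\gamma_*:=76/11$.
For $(\gamma,\nu)=(\gamma_*,0)$, the solution of Kuramoto and Tsuzuki \cite{KT76},
\[
Z_*=120\theta^3-\frac{1080}{11}\theta,\qquad\theta:=\tanh t,
\]
connects $O_-$ to $O_+$ along their one-dimensional invariant manifolds.
For these parameters the substitution $x(t)=\gamma_*^{-3/2}Z(\gamma_*^{-1/2}t)$ gives the Michelson equation $x'''+x'+x^2/2=c^2$ with $c=15\sqrt{22/19^3}$.

\begin{proposition}[\cite{IR05}, see also \cite{BIR11}]\label{A1}
For $(\gamma,\nu)=(\gamma_*,0)$, the two-dimensional manifolds $W^u(O_+)$ and $W^s(O_-)$ have a topologically transverse intersection.
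\end{proposition}

\begin{proposition}[\cite{MV93,V93}]\label{A2}
Let $\varphi_a$, $1\le a\le3$, be a family of diffeomorphisms of $[-4,4]^2$ into $\R^2$.
If $(a,X,Y)\mapsto\varphi_a(X,Y)$ is sufficiently close in $C^3$ to $(1-aX^2,0)$, then $\varphi_a$ has a strange attractor for a set of $a$ of positive Lebesgue measure.
\end{proposition}

We also use two classical theorems.
A Shilnikov orbit of a three-dimensional flow has a horseshoe in each of its neighborhoods \cite{S65}.
A smooth family of vector fields can be linearized near a hyperbolic equilibrium by a change of coordinates that is $C^m$ in the variables and parameters, provided that there is no resonance up to a certain order $N$ \cite{T71}.
The number $N$ depends on $m$ and is locally bounded as a function of the eigenvalues.

\subsection{Homoclinic orbits}
Near $O_+$ we choose analytic coordinates $(\zeta,y)\in\C\times\R$, depending analytically on the parameters, such that
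\[
W^s_{\rm loc}(O_+)=\{\zeta=0\},\qquad W^u_{\rm loc}(O_+)=\{y=0\},
\]
and the linear part in $\zeta$ is multiplication by a complex eigenvalue.
In a small cylinder around $O_+$, the quantities $\log|\zeta|$, $\arg\zeta$ and $-\log|y|$ increase at rates bounded above and below.
For $(\gamma,\nu)$ near $(\gamma_*,0)$, let $\zeta_0(\gamma,\nu)$ be the $\zeta$-coordinate of the point where $W^u(O_-)$ enters this cylinder.
The function $\zeta_0$ is analytic and vanishes at $(\gamma_*,0)$.

\begin{lemma}\label{A3}
The function $\zeta_0$ is not identically zero.
\end{lemma}
\begin{proof}
Otherwise, for $\nu=0$ there is an analytic family $Z(t,\gamma)$ of connections with $Z(t,\gamma_*)=Z_*(t)$.
The real eigenvalues are $\pm2$ for all $\gamma$, so $Z$ is an analytic function of $(e^{\pm2t},\gamma)$ near $t=\mp\infty$.
Hence $Y:=\partial_\gamma Z|_{\gamma=\gamma_*}$ is an analytic function of $\theta\in[-1,1]$, with the values $\pm2$ at $\theta=\pm1$.
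It satisfies
\begin{equation}\label{var}
Y'''+\gamma_*Y'+Z_*Y=4(\gamma_*+4)-Z_*',\qquad {}'=(1-\theta^2)\partial_\theta.
\end{equation}
The singular points of \eqref{var} are $\pm1$ and $\infty$, and $\infty$ is a regular singular point.
Therefore $Y$ is an entire function of polynomial growth, that is, a polynomial in $\theta$.

The operator on the left of \eqref{var} reverses parity, and the right hand side is even.
So the odd part of $Y$ also solves \eqref{var}.
The operator sends $\theta^n$ to a polynomial with leading term $\{120-n(n+1)(n+2)\}\theta^{n+3}$, which is nonzero for odd $n$.
Since the right hand side has degree four, the odd part of $Y$ is $2\theta$.
Comparing the coefficients of $\theta^4$ gives $228=360$, a contradiction.
\end{proof}

By Lemma~\ref{A3} we can fix a ray $\gamma=\gamma_*+c_1\nu$, $\nu>0$, on which
\[
\zeta_0=\nu^l(c_2+O(\nu)),\qquad l\ge1,\quad c_2\ne0.
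\]
Let $\lambda_u$ and $-\rho\pm i\omega$ be the eigenvalues at $O_-$, and put $\sigma:=\rho/\lambda_u$.
Their sum is $-\nu$, so $2\sigma=1+\nu/\lambda_u$.

\begin{lemma}\label{A4}
On this ray there are arbitrarily small $\nu_0>0$ at which $O_-$ has a homoclinic orbit, and at which the splitting function of this orbit has a zero of finite odd order in $\nu$.
\end{lemma}
\begin{proof}
For small $\nu>0$, the manifold $W^u(O_-)$ leaves the cylinder through its side $|\zeta|=r_0$, at a point $(r_0e^{i\varphi(\nu)},y(\nu))$ with continuous $\varphi$.
As $\nu\to0$, the entry angle converges and the time of passage tends to infinity.
Hence $\varphi(\nu)\to\infty$ and $y(\nu)\to0$.

By Proposition~\ref{A1}, for $\nu=0$ there is an arc $\{(r_0e^{i\varphi},0);\ \varphi_1\le\varphi\le\varphi_2\}$ that the flow carries, in a fixed time, into a small neighborhood of $O_-$, with its end points on opposite sides of $W^s_{\rm loc}(O_-)$.
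For each large $n$, take an interval of $\nu$ on which $\varphi(\nu)-2\pi n$ runs through $[\varphi_1,\varphi_2]$.
Follow the exit point for the same fixed time, and evaluate an analytic defining function of $W^s_{\rm loc}(O_-)$ at the resulting point.
This is the splitting function.
It is analytic in $\nu$ and has opposite signs at the ends of the interval.
Hence it has a zero of odd order.
\end{proof}

\subsection{The return map}
The following rescaling is standard for generic unfoldings of homoclinic orbits, see \cite{PT93,H02}.
We give it in a form that allows a zero of higher order.

\begin{lemma}\label{A5}
Let $\nu_0$ in Lemma~\ref{A4} be small.
Then there are a regular curve $\nu=\nu(a)$, $1\le a\le3$, on the ray and coordinates $(X,Y)$ on a cross-section, depending on $a$, in which a return map is as close as we wish in $C^3$ to $(1-aX^2,0)$.
\end{lemma}
\begin{proof}
Put $s:=\nu-\nu_0$.
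A resonance at $O_-$ of order at most $N$ makes $2\sigma$ a fraction with denominator at most $N$.
This is impossible if $1<2\sigma<1+1/N$, which holds for small $\nu_0$.
Thus, after a $C^m$ change of coordinates with $m$ large and a change of the time unit, the flow near $O_-$ is
\[
\dot\zeta=(-\sigma+i\Omega)\zeta,\qquad \dot y=y,\qquad \Omega>0,\quad \tfrac12<\sigma<1.
\]
We scale so that the homoclinic orbit passes through $(\zeta,y)=(0,1)$ and $(1,0)$.

Use the section $\{\zeta=x\in\R\}$ near $(1,0)$.
A point $(x,y)$ with $y>0$ reaches $\{y=1\}$ at $\zeta=xy^{\sigma-i\Omega}$, and then returns to the section by a local diffeomorphism.
Hence the return map $(x,y)\mapsto(\bar x,\bar y)$ has the form
\begin{align*}
\bar x&=x_0(s)+O(y^\sigma),\\
\bar y&=\Sigma(s)+C(s)\,xy^\sigma\cos(\Omega\log y+\vartheta(s))+O(y^{2\sigma}),
\end{align*}
with $x_0(0)=1$ and $C\neq0$.
The remainders keep their order under $\partial_x$ and $y\partial_y$, and each $\partial_s$ costs at most a factor $|\log y|$.
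The function $\Sigma$ is a nonvanishing multiple of the splitting function, so $\Sigma(s)=s^j\Sigma_0(s)$ with $j$ odd and $\Sigma_0(0)\neq0$.

Consider the equations $\bar x=x$ and $\partial_y\bar y=0$.
In terms of the angle $\tau:=\Omega\log y+\vartheta+2\pi n$, they are small perturbations of $x=x_0$ and $\sigma\cos\tau=\Omega\sin\tau$.
For large $n$ they therefore have a solution $(x_n(s),y_n(s))$ with $y_n\asymp e^{-2\pi n/\Omega}$.
The $s$-derivatives of $x_n$ and $\log y_n$ are $O(n)$.
At this solution,
\[
|\bar y-\Sigma|\asymp y_n^\sigma,\qquad
\partial_y^2\bar y=-2\kappa_ny_n^{\sigma-2}\quad\textrm{with}\ |\kappa_n|\asymp1.
\]
We introduce coordinates $(X,Y)$ by
\[
y=y_n+\kappa_n^{-1}y_n^{2-\sigma}X,\qquad x=x_n+y_n^{3/2-\sigma}Y.
\]
By Taylor's formula, on bounded sets of $(X,Y)$,
\begin{equation}\label{renorm}
\bar X=A_n(s)-X^2+O(y_n^{\sigma-1/2}+y_n^{1-\sigma}),\qquad
\bar Y=O(y_n^{\sigma-1/2}),
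\end{equation}
where
\[
A_n(s):=\kappa_ny_n^{\sigma-2}\{\bar y(x_n,y_n)-y_n\}.
\]
The derivatives of the remainders in $(X,Y,s)$ up to order three obey the same bounds, up to powers of $n$.
They tend to zero, because $1/2<\sigma<1$.

Since $\Sigma$ changes sign, $A_n$ has a zero $s_n$ for large $n$.
At this zero $|\Sigma(s_n)|\asymp y_n^\sigma$.
Hence $s_n\ne0$ is exponentially small in $n$, and $|s_n\Sigma'(s_n)|\asymp y_n^\sigma$.
The $s$-derivative of $\bar y(x_n,y_n)-y_n-\Sigma$ is $O(ny_n^\sigma)$, which is negligible compared with $\Sigma'(s_n)$.
Put
\[
s=s_n(1+\eta_n\varsigma),\qquad \eta_n:=y_n^{2-2\sigma}\big|_{s=s_n}.
\]
Then $A_n=c_n\varsigma+o(1)$ in $C^3$ on bounded sets of $\varsigma$, with $|c_n|\asymp1$.
We can therefore take $a:=A_n\in[1,3]$ as the parameter, and the derivatives of $s$ with respect to $a$ tend to zero.
By \eqref{renorm} the return maps converge in $C^3$ to $(a-X^2,0)$.
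Replacing $X$ by $aX$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix a small $\nu_0$ as in Lemmas~\ref{A4} and \ref{A5}.
Let $\Pi$ be a small ball around the corresponding parameter, and let $B$ contain a neighborhood of the homoclinic orbit.
Since $1/2<\sigma<1$, this orbit is a Shilnikov orbit.
The change of sign of the splitting function persists under small perturbations of the family, which gives (i).
By \cite{S65} there is a horseshoe near the orbit, and its persistence gives (ii).

For (iii), fix a curve in Lemma~\ref{A5} that lies in the interior of $\Pi$ and whose return map satisfies the hypothesis of Proposition~\ref{A2} with a strict margin.
The return time is bounded.
The hypothesis therefore still holds for every $C^4$-close family, and along every small translate of the curve in the direction of $\gamma$.
On each translate there is a set of parameters of positive length with a strange attractor.
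The translates foliate an open subset of $\Pi$, and (iii) follows from Fubini's theorem.
\end{proof}

\end{document}
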